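\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\def\NN{{\mathbf N}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cO{{\mathcal O}}
\def\fm{{\mathfrak m}}
\def\rv{{\rm rv}}
\def\RV{{\rm RV}}
\def\LHen{L_{\rm Hen}}
\def\LHenast{L_{\rm Hen}^{\ast}}
\def\THen{T_{\rm Hen}}

\begin{document}

\title[$b$-minimality of Henselian fields]{A short proof of
$b$-minimality for Henselian valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers and Loeser proved that the theory of Henselian valued fields of
characteristic zero is $b$-minimal with centers and preserves all balls.
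We derive this theorem, and the accompanying description of definable
functions by terms, from Hensel's lemma and compactness. No quantifier
elimination, analytic structure or Jacobian property is assumed, and all
residue characteristics are treated together. The proof rests on field
embeddings which are infinitely close to the identity. Iterating two of
them reduces the preservation of balls to the fact that a plane curve in
characteristic zero cannot contain $\NN^2$.
\end{abstract}

\maketitle

\section{Introduction}

Cell decomposition for valued fields goes back to Cohen's decision
procedure \cite{Cohen}. Denef \cite{Denef} and Pas \cite{Pas} turned it
into a tool for computing $p$-adic integrals, and Cluckers and Loeser
\cite{CL} isolated its geometric content in the axioms of
$b$-minimality. Their main theorem says that Henselian valued fields of
characteristic zero satisfy these axioms, whatever the residue
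characteristic and the ramification, that the balls in a decomposition
can be given definable centers, and that definable functions preserve
all balls. Cell decomposition in any number of variables and a dimension
theory follow from the axioms.

The proof in \cite{CL} has three ingredients: elimination of valued field
quantifiers, an inductive construction of cells for each polynomial, and,
for the preservation of balls, a theorem of Cluckers and Lipshitz
\cite{CLip} based on Weierstrass division. Flenner \cite{Fl} later gave a
direct treatment of the first two. Hensel minimality \cite{CHR, CHRV}
dispenses with analytic functions in the third, by deriving a Jacobian
property from the preparation of definable sets at arbitrary radii.

In this note we work with one kind of object, namely embeddings $\sigma$
of a subfield such that $\sigma(a)/a$ is always infinitely close to $1$.
We call them perturbations. By Hensel's lemma they can always be
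extended, so they commute with definable functions, and their orbits are
points or intersections of balls. Perturbations can also be iterated, and
to first order their displacements add up. Suppose that a definable
function $F$ changed the order of two distances inside an orbit. Then the
iterates of two perturbations would produce a lattice on a reduction of
the algebraic curve carrying the graph of $F$, which is impossible. This
argument, Lemma \ref{key}, is the main new point. It takes the place of
both Weierstrass division and the Jacobian property.

The definitions and the theorem are recalled in section \ref{sdef}.
Perturbations are constructed in section \ref{spert} and applied to
definable functions in section \ref{sballs}. Section \ref{scen} supplies
the centers and finishes the proof. In section \ref{sterm} we deduce the
term structure theorem of \cite{CL}. The last section compares the
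argument with earlier ones and records what is borrowed from them.

\section{$b$-minimality and Henselian valued fields}\label{sdef}

\subsection{Preliminary conventions}
Let $K$ be a Henselian valued field of characteristic zero, with
valuation ring $K^\circ$, maximal ideal $M_K$ and multiplicatively
written valuation $|\cdot|$ of any rank. A \emph{ball} is a set
$$
B(b,r)=\{x\in K\mid |x-b|<r\},\qquad b\in K,\ r\in|K^\times|.
$$
As is implicit in \cite{CL}, the valuation is nontrivial, so that balls
are infinite. For each integer $n>0$ let $\rv_n$ be the natural map from
$K$ onto $\RV_n=K^\times/(1+nM_K)\cup\{0\}$. Its fiber through $a\neq0$
is $B(a,|na|)$.

The language $\LHen$ has the main sort $K$ with its ring structure, the
auxiliary sorts $\RV_n$, the maps $\rv_n$, and certain relations between
auxiliary sorts \cite[7.2.2]{CL}. The nature of these relations plays no
role below, and they may be chosen arbitrarily. The valuation is
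definable, since $|a|<|b|$ means that $b\neq0$ and
$\rv_1(a+b)=\rv_1(b)$. The fields $K$ as above are the models of the
$\LHen$-theory $\THen$. Parameters may come from any sort. A definable
set is \emph{auxiliary} if it lies in a finite product of auxiliary
sorts.

\subsection{}
A \emph{$b$-map} on $X\subset K$ is a definable function $f$ from $X$ to
an auxiliary set whose nonempty fibers are points or balls. A $b$-map
$f'$ on $X$ \emph{refines} $f$ if $f$ is constant on the fibers of $f'$.
A \emph{$B_n$-center} of $f$ is a function $c:f(X)\to K$ such that each
fiber $f^{-1}(s)$ is either the point $c(s)$ or a ball of the form
$B(b,|n(b-c(s))|)$.

\begin{definition}[\cite{CL}]
Consider the following conditions, for all sets of parameters $A$, all
$A$-definable $X\subset K$ and all $A$-definable $F:X\to K$.
\begin{enumerate}
\item[(b1)] There is an $A$-definable $b$-map on $X$.
\item[(b2)] No definable function maps an auxiliary set onto a ball.
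\item[(b3)] There is an $A$-definable function from $X$ to an auxiliary
set on each fiber of which $F$ is constant or injective.
\item[(c)] Each $A$-definable $b$-map on $X$ is refined by an
$A$-definable $b$-map having an $A$-definable $B_n$-center for some $n$.
\item[(p)] There is an $A$-definable $b$-map $f$ on $X$ such that $F$
maps each nonempty fiber of each $b$-map refining $f$ onto a point or a
ball.
\end{enumerate}
The theory is \emph{$b$-minimal} if all its models satisfy (b1), (b2) and
(b3). It has \emph{$\{B_n\}_n$-centers} if they satisfy (c), and it
\emph{preserves all balls} if they satisfy (p).
\end{definition}

Our goal is the following result.

\begin{theorem}[{\cite[Theorem 7.2.6]{CL}}]\label{main}
The theory $\THen$ is $b$-minimal, has $\{B_n\}_n$-centers, and preserves
all balls.
\end{theorem}

\section{Perturbations}\label{spert}

\subsection{}\label{coarse}
Put
$$
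\cO=\{a\in K\mid |na|\leq1\text{ for some }n>0\},\qquad
\fm=\bigcap_{n>0}nM_K .
$$
Then $\cO$ is a valuation ring containing $K^\circ$ and $\QQ$, with
maximal ideal $\fm$. Its residue field has characteristic zero, and a bar
denotes reduction modulo $\fm$. A coarsening of a Henselian valuation is
Henselian \cite[Section 4.1]{EP}. Thus, for $g\in\cO[T]$, every simple
zero of $\bar g$ in $\cO/\fm$ lifts to a zero of $g$ in $\cO$.

Write $a\sim b$ if $a-b\in b\fm$, or equivalently if $\rv_n(a)=\rv_n(b)$
for all $n$. For nonzero $f\in K[T]$, let $Z(f)$ be the finite set of
zeros in $K$ of the nonzero polynomials among $f,f',f'',\ldots$ The next
lemma holds for trivial valuations too.

\begin{lem}\label{near}
Let $f\in K[T]$ be nonzero and let $y,c\in K$ satisfy $|y-c|\leq|y-z|$
for all $z\in Z(f)$. Put $u=y-c$. Then
\begin{enumerate}
\item[(i)] $f(c+uT)\in f(y)\,\cO[T]$;
\item[(ii)] if $f=q'$ and $q(y)=0$, then $q(c+uT)\in uq'(y)\,\cO[T]$.
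\end{enumerate}
\end{lem}

\begin{proof}
We may suppose $u\neq0$. Write $f(c+uT)=bg(T)$ with $b\in K^\times$,
$g\in\cO[T]$ and $\bar g\neq0$. For (i) it suffices to show that
$\bar g(1)\neq0$. If $1$ is a zero of $\bar g$ of order $e\geq1$, it is a
simple zero of $\bar g^{(e-1)}$, and so lifts to a zero $t\in1+\fm$ of
$g^{(e-1)}$. Then $z=c+ut$ lies in $Z(f)$ and $|y-z|=|u(1-t)|<|u|$, a
contradiction. In (ii), the polynomial $q(c+uT)$ vanishes at $1$, and its
derivative lies in $uq'(y)\cO[T]$ by (i). Since $\QQ\subset\cO$, so does
the polynomial itself.
\end{proof}

From now on $K$ is $\aleph_1$-saturated. We return to arbitrary models in
the proofs of the two theorems.

\begin{definition}
A \emph{perturbation} is a field embedding $\sigma:L\to K$ of a countable
subfield $L\subset K$ such that $\sigma a\sim a$ for all $a\in L$.
\end{definition}

For $f\in L[T]$, let $f^\sigma$ be obtained by applying $\sigma$ to the
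coefficients. If $c\in L$ and $u'\sim u$, corresponding coefficients of
$f(c+uT)$ and $f^\sigma(\sigma c+u'T)$ have the form $a_iu^i$ and
$\sigma(a_i)u'^i$, so they are equivalent under $\sim$. Hence, for
$b\in K$,
\begin{equation}\label{cong}
f(c+uT)\in b\,\cO[T]\ \Longrightarrow\
f^\sigma(\sigma c+u'T)-f(c+uT)\in b\,\fm[T].
\end{equation}

\begin{lem}\label{step}
Let $\sigma:L\to K$ be a perturbation. Let $y$ have minimal degree
$d\leq\infty$ over $L$ among the elements of $K\setminus L$, and let $q$
be its minimal polynomial, with $q=0$ if $d=\infty$. Then there is
$y'\in K$ such that
\begin{equation}\label{match}
q^\sigma(y')=0\quad\text{and}\quad y'-\sigma c\sim y-c\ \text{ for all }
c\in L.
\end{equation}
For any such $y'$, there is a perturbation of $L(y)$ which extends
$\sigma$ and sends $y$ to $y'$.
\end{lem}

\begin{proof}
By minimality, $Z(f)\subset L$ for every nonzero $f\in L[T]$ of degree
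less than $d$.

By saturation it is enough to satisfy (\ref{match}) with $c$ restricted
to a finite nonempty set $C\subset L$. If $d<\infty$ we may assume
$Z(q')\subset C$. Choose $c_0\in C$ nearest to $y$, and put $u=y-c_0$ and
$y'=\sigma c_0+ut$, with $t\in1+\fm$. For $c\in C$, both $|u|$ and
$|c_0-c|$ are at most $|y-c|$, so
$$
(y'-\sigma c)-(y-c)=u(t-1)+\sigma(c_0-c)-(c_0-c)\in(y-c)\fm .
$$
If $d=\infty$, take $t=1$. Otherwise let $R=q(c_0+uT)/(uq'(y))$. Then
$R(1)=0$, $R'(1)=1$, and $R\in\cO[T]$ by Lemma \ref{near}(ii). By
(\ref{cong}), the polynomial $q^\sigma(\sigma c_0+uT)/(uq'(y))$ lies in
$R+\fm[T]$. It therefore has a zero $t\in1+\fm$, as required.

Now let $y'$ satisfy (\ref{match}). Then $f(y)\mapsto f^\sigma(y')$ is a
well defined ring homomorphism on $L[y]$. Any nonzero element of $L[y]$
equals $f(y)$ for some $f$ of degree less than $d$. Choose
$c\in Z(f)\cup\{0\}$ nearest to $y$. Lemma \ref{near}(i) and
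(\ref{cong}), with $u=y-c$, $u'=y'-\sigma c$ and $T=1$, give
$f^\sigma(y')\sim f(y)$. So the homomorphism is injective, and its
extension to $L(y)$ is a perturbation.
\end{proof}

\begin{prop}\label{elem}
Let $\sigma:L\to K$ be a perturbation.
\begin{enumerate}
\item[(i)] For each $y\in K$, some perturbation extending $\sigma$ is
defined at $y$.
\item[(ii)] For each formula $\varphi$, each tuple $a$ in $L$ and each
auxiliary tuple $\xi$, one has
$K\models\varphi(a,\xi)\leftrightarrow\varphi(\sigma a,\xi)$.
\end{enumerate}
\end{prop}

\begin{proof}
The algebraic closure of $L$ in $K$ is countable, and $\sigma$ extends to
it by Lemma \ref{step} and Zorn's lemma. If $y$ lies outside this field,
apply Lemma \ref{step} once more, with $d=\infty$. This proves (i).

Assertion (ii) holds for atomic formulas, since $\sigma$ preserves
polynomial equations and leaves every term $\rv_n(f(a))$ unchanged.
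Proceed by induction on $\varphi$, for all perturbations at once. For an
existential quantifier over an auxiliary sort, keep the same witness. For
one over $K$, use (i) to extend $\sigma$, or the perturbation
$\sigma^{-1}$, to the witness.
\end{proof}

Given two perturbations, we may by (i) extend each of them to both
domains, both images, and any prescribed countable set. After repeating
this countably many times, they become endomorphisms of one countable
field. We make such extensions tacitly, so that perturbations can be
composed and can be evaluated at any given element. A composite of
perturbations is a perturbation.

\subsection{Orbits}\label{orbits}
Let $E$ be a countable subfield which is algebraically closed in $K$. The
sets
$$
\mu(x)=\{x'\in K\mid x'-c\sim x-c\text{ for all }c\in E\}
$$
form a partition of $K$. If $x\in E$, then $\mu(x)=\{x\}$. If
$x\notin E$, then $\mu(x)$ is the intersection of the countable chain of
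balls $B(x,|n(x-c)|)$, for $c\in E$ and $n>0$, and by saturation it is
not a point. In both cases
\begin{equation}\label{orb}
\mu(x)=\{\sigma x\mid\sigma\text{ a perturbation fixing $E$ pointwise}\}.
\end{equation}
Indeed, $\sigma x-c=\sigma(x-c)\sim x-c$ gives one inclusion. The other
is trivial for $x\in E$, and for $x\notin E$ it is Lemma \ref{step}
applied to the identity of $E$.

\begin{cor}\label{alg}
If $y\in K$ is definable from a countable subfield $L$ and auxiliary
parameters, then $y$ is algebraic over $L$.
\end{cor}

\begin{proof}
Take for $E$ the algebraic closure of $L$ in $K$. By Proposition
\ref{elem}(ii), every perturbation fixing $E$ fixes $y$. So
$\mu(y)=\{y\}$ and $y\in E$.
\end{proof}

\section{Preservation of balls}\label{sballs}

\begin{lem}\label{iter}
Let $\sigma,\tau$ be perturbations, and let $a,u\in K$ be such that
$|\sigma a-a|\leq|u|$ and $|\tau a-a|\leq|u|$. Then, for all
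$i,j\in\NN$,
$$
\sigma^i\tau^ja\in a+i(\sigma a-a)+j(\tau a-a)+u\fm .
$$
Moreover, a perturbation which fixes a field $L$ pointwise fixes every
element of $K$ algebraic over $L$.
\end{lem}

\begin{proof}
For every perturbation $\rho$ one has
$\rho\sigma a-\rho a=\rho(\sigma a-a)\sim\sigma a-a$, and likewise for
$\tau$. Adding up these relations along the sequence
$1,\sigma,\ldots,\sigma^i,\sigma^i\tau,\ldots,\sigma^i\tau^j$ gives the
formula. In particular, if $u=\tau a-a$ is nonzero, the elements
$\tau^ja\in a+u(j+\fm)$ are pairwise distinct. If $\tau$ fixes $L$, any
polynomial over $L$ vanishing at $a$ vanishes at all of them, and hence
is zero.
\end{proof}

\begin{lem}\label{key}
Let $\sigma,\tau$ be perturbations fixing a field $E$ pointwise. Let
$x,y\in K$, with $y$ algebraic over $E(x)$ and $x$ algebraic over $E(y)$.
Then
$$
|\sigma x-x|<|\tau x-x|\iff|\sigma y-y|<|\tau y-y| .
$$
\end{lem}

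\begin{proof}
Put $u=\tau x-x$ and $v=\sigma y-y$. By symmetry it is enough to derive a
contradiction from $|\sigma x-x|<|u|$ and $|\tau y-y|\leq|v|$. Here
$u\neq0$. Also $v\neq0$, for otherwise $\tau$ would fix $y$, and hence
$x$ by Lemma \ref{iter}. Write $\sigma x-x=\alpha u$ and
$\tau y-y=\beta v$, so that $|\alpha|<1$ and $|\beta|\leq1$. By Lemma
\ref{iter},
$$
\sigma^i\tau^jx\in x+u(\alpha i+j+\fm),\qquad
\sigma^i\tau^jy\in y+v(i+\beta j+\fm).
$$
Take a nonzero $P\in E[U,V]$ with $P(x,y)=0$. It vanishes at all the
points $(\sigma^i\tau^jx,\sigma^i\tau^jy)$. Let $R\in\cO[U,V]$ be a
scalar multiple of $P(x+uU,y+vV)$ with $\bar R\neq0$. Then
$$
\bar R(\bar\alpha i+j,\ i+\bar\beta j)=0\qquad\text{for all }
(i,j)\in\NN^2 .
$$
This linear substitution is invertible, because $|\alpha\beta-1|=1$. We
have found a nonzero polynomial vanishing on $\NN^2$ over a field of
characteristic zero, which is absurd.
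\end{proof}

\subsection{}\label{setup}
Fix a finite set of parameters $A$ and $A$-definable functions $F:K\to K$
and $g:K\to S$, with $S$ auxiliary. Let $E$ be the algebraic closure of
$\QQ(A\cap K)$ in $K$, and define $\mu$ as in \ref{orbits}. Call a ball
$B$ \emph{good} if $g$ is constant on $B$ and $F$ is either constant on
$B$ or a bijection from $B$ onto a ball.

\begin{prop}\label{good}
Every ball $B$ contained in some $\mu(x)$ is good.
\end{prop}

\begin{proof}
We may assume $B=B(x,|a|)$ with $a\in K^\times$. Note that $x\notin E$,
and put $y=F(x)$. If $\sigma$ is a perturbation fixing $E$, then
$g(\sigma x)=g(x)$ and $F(\sigma x)=\sigma y$ by Proposition
\ref{elem}(ii). By (\ref{orb}), $g$ is thus constant on $\mu(x)$, and
$$
F(\mu(x))=\mu(y).
$$
If $y\in E$, then $F$ is constant on $\mu(x)$ and we are done.

Suppose $y\notin E$. By Corollary \ref{alg}, $y$ is algebraic over
$E(x)$. As $y$ is transcendental over $E$, also $x$ is algebraic over
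$E(y)$. Lemma \ref{key} gives, for all $x_1,x_2\in\mu(x)$,
\begin{equation}\label{mono}
|x_1-x|<|x_2-x|\iff|F(x_1)-y|<|F(x_2)-y| .
\end{equation}
Taking $x_1=x$, we see that $F(x_2)\neq F(x)$ when $x_2\neq x$. The same
argument applies at every point of $\mu(x)$, so $F$ is a bijection from
$\mu(x)$ onto $\mu(y)$.

If $x+a\in\mu(x)$, put $r=|F(x+a)-y|$. Then $\mu(y)$, being an
intersection of balls around $y$ which contain $F(x+a)$, contains
$B(y,r)$. So (\ref{mono}) with $x_2=x+a$ shows that $F(B)=B(y,r)$.

If $x+a\notin\mu(x)$, one of the balls defining $\mu(x)$ has radius at
most $|a|$, and so $B=\mu(x)$. Then $F(B)=\mu(y)$ is a definable set
which is the intersection of a countable chain of balls. By saturation it
is one of them.
\end{proof}

\section{Centers}\label{scen}

We keep the notation of \ref{setup}.

\begin{lem}\label{inj}
For each finite set $D\subset E$, some $A$-definable function $\iota$
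from $K$ to an auxiliary set is injective on $D$.
\end{lem}

\begin{proof}
It suffices to separate two distinct elements $a,a'$ of $E$ by a function
$\rv_n\circ f$, with $f$ a polynomial over $\ZZ[A\cap K]$. If none does,
then $f(a)\sim f(a')$ for all such $f$, so $f(a)\mapsto f(a')$ defines a
perturbation of $\QQ(A\cap K)(a)$. It fixes $\QQ(A\cap K)$ and moves $a$,
contrary to Lemma \ref{iter}.
\end{proof}

\begin{prop}\label{cells}
There is an $A$-definable $b$-map $\lambda$ on $K$, with an $A$-definable
$B_n$-center for some $n$, such that every ball contained in a fiber of
$\lambda$ is good.
\end{prop}

\begin{proof}
That $B(x,|a|)$ is good is a first order condition on $(x,a)$. By
Proposition \ref{good} it follows from the countably many conditions
$0<|a|\leq|m(x-c)|$, for $c\in E$ and $m>0$. By saturation it follows
from finitely many of them. Each $c\in E$ lies in a finite $A$-definable
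subset of $E$, namely the zero set in $K$ of a polynomial. So there are a
finite nonempty $A$-definable set $C\subset E$ and an integer $m>0$ such
that, with $\delta(x)=\min_{c\in C}|x-c|$,
\begin{equation}\label{fin}
B(x,r)\text{ is good whenever }0<r\leq|m|\,\delta(x).
\end{equation}

Let $c(x)$ be the average of the points of $C$ nearest to $x$, and put
$n=m\cdot(\#C)!$. The function $c$ is $A$-definable, it has finite image
$D\subset E$, and
$$
r(x):=|n(x-c(x))|\leq|m|\,\delta(x).
$$
If $|x'-x|<\delta(x)$, then $x$ and $x'$ have the same distance to each
point of $C$, whence $c(x')=c(x)$ and $\delta(x')=\delta(x)$. With
$\iota$ as in Lemma \ref{inj}, define
$$
\lambda(x)=\big(\iota(c(x)),\ \rv_n(x-c(x))\big).
$$
The fiber of $\lambda$ through $x$ is then $\{x\}$ if $x=c(x)$, and
$B(x,r(x))$ otherwise. So $\lambda$ is a $b$-map, and
$\lambda(x)\mapsto c(x)$ is an $A$-definable $B_n$-center. A ball inside
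this fiber has the form $B(x',r')$ with
$r'\leq r(x)\leq|m|\,\delta(x')$, and it is good by (\ref{fin}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In an $\aleph_1$-saturated model, balls are uncountable, while a
definable function from an auxiliary set to $K$ has countable image by
Corollary \ref{alg}. So (b2) holds there. Each instance of (b2) is first
order, and so is the conclusion of Proposition \ref{cells} once $n$ and
formulas over $A$ for $\lambda$ and its center are fixed. Every model has
an $\aleph_1$-saturated elementary extension. Hence (b2) and Proposition
\ref{cells} hold in every model $K$.

Now let $X\subset K$, $F:X\to K$ and $f:X\to S$ be $A$-definable, with
$S$ auxiliary. We may assume $A$ finite. Extend $F$ and $f$ by zero to
$K$, and apply Proposition \ref{cells} to $F$ and
$g=(f,\rv_1\circ\mathbf 1_X)$, where $\mathbf 1_X$ is the characteristic
function of $X$. Then $X$ is a union of fibers of $\lambda$, so
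$\lambda_{|X}$ is an $A$-definable $b$-map with an $A$-definable
$B_n$-center. On each of its fibers $f$ is constant, and $F$ is constant
or injective. Taking $f$ constant gives (b1) and (b3), and taking for $f$
a given $b$-map gives (c). Finally, a nonempty fiber of any $b$-map
refining $\lambda_{|X}$ is a point or a good ball, which gives (p).
\end{proof}

\section{Term structure}\label{sterm}

\subsection{Henselian functions}
The language $\LHenast$ of \cite{CL} adds to $\LHen$ the following
$\emptyset$-definable functions $h_{m,n}:K^{m+1}\times\RV_n\to K$. Let
$p=\sum_{i=0}^ma_iT^i$. Suppose that $\xi=\rv_n(u)$ for some $u\neq0$
such that $r=\max_i|a_iu^i|$ is attained at an index $i>0$, and
$$
|p(u)|<|n|^2r,\qquad|up'(u)|\geq|n|\,r .
$$
By the Newton form of Hensel's lemma, $p$ then has a unique zero in
$\rv_n^{-1}(\xi)$, and this zero is $h_{m,n}(a_0,\ldots,a_m,\xi)$. In all
other cases the value is $0$.

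\begin{theorem}[{\cite[Theorem 7.2.9]{CL}}]\label{terms}
Let $K$ be a model of $\THen$ and let $f:X\to K$ be $A$-definable, with
$X$ in any product of sorts. There are an $\LHenast(A)$-term $t$ and an
$A$-definable function $g$ from $X$ to an auxiliary set such that
$f(x)=t(x,g(x))$ on $X$.
\end{theorem}

\begin{proof}
As before we may assume that $A$ is finite and $K$ is
$\aleph_1$-saturated. Fix $x\in X$ and let $K_0\subset K$ be the field of
elements definable from $A$ and $x$. It is Henselian, since the zeros
given by Hensel's lemma are unique. Let $L\subset K_0$ be the ring of
values $t(x,\xi)$ of $\LHenast(A)$-terms, with the entries of $\xi$ in
the sets $\rv_n(K_0)$. It is a field, because
$a^{-1}=h_{1,1}(-1,a,\rv_1(a^{-1}))$. By Corollary \ref{alg}, $K_0$ is
algebraic over the field generated by $A\cap K$ and the $K$-coordinates
of $x$, hence over $L$.

We claim that $L=K_0$. If not, take $y\in K_0\setminus L$ of minimal
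degree $d$ over $L$, with minimal polynomial $q$. Then
$Z(q')\cap K_0\subset L$. Choose $c\in L$ at least as near to $y$ as
every point of this finite set. Put $u=y-c$ and
$p(T)=q(c+T)=\sum a_iT^i$. Lemma \ref{near}(ii), applied in $K_0$, gives
$n>0$ with $|na_iu^i|\leq|up'(u)|$ for all $i$. Since $p(u)=0$, the
largest $|a_iu^i|$ occurs at least twice, so at some $i>0$. Thus
$u=h_{d,n}(a_0,\ldots,a_d,\rv_n(u))$ lies in $L$, a contradiction.

In particular $f(x)\in L$, so $f(x)=t(x,g(x))$ for some term $t$ and some
$A$-definable function $g$ from $X$ to an auxiliary set. By saturation,
finitely many pairs $(t_i,g_i)$ suffice for all $x\in X$. Let
$\varepsilon_i(x)$ be $\rv_1(1)$ if $i$ is the first index that works for
$x$, and $0$ otherwise. Then
$$
f(x)=\sum_ih_{1,1}(-1,1,\varepsilon_i(x))\,t_i(x,g_i(x)),
$$
which has the required form.
\end{proof}

\section{Comparison with earlier proofs}

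\subsection{}
Several ingredients above are known. Lemma \ref{near} is a form of
Cohen's principle \cite{Cohen} that cancellation in a polynomial occurs
only near zeros of its derivatives. The closest statement is Flenner's
result on collisions \cite[Section 3]{Fl}. Passing to $\cO$, a device
going back to Ax and Kochen \cite{AK}, removes the explicit bounds, and
choosing the nearest zero removes the inductive construction of a
partition. Lemma \ref{step} follows the pattern of Kaplansky's extension
theorems \cite{Kap}. Proposition \ref{elem} is the special case that we
need of the relative quantifier elimination of Basarab \cite{Bas} and
Kuhlmann \cite{Ku}.

Perturbations are partial analogues of the automorphisms of power series
fields which preserve leading terms, see \cite{KS}, and the additivity in
Lemma \ref{iter} is familiar for such automorphisms. Balls whose points
all have the same type were used for algebraically closed valued fields
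by Hrushovski and Kazhdan \cite{HK} and by Yin \cite{Yin}. Averaging the
nearest points, as in Proposition \ref{cells}, is taken from the proof of
\cite[Proposition 8.2]{CL}, from \cite[Lemma 2.5.4]{CHR}, and from its
mixed characteristic version in \cite{CHRV}. In \cite{CHR, CHRV} the
analogue of Lemma \ref{inj} is also proved by averaging.

\subsection{}
The closest earlier approach to preservation of balls without analytic
functions is Hensel minimality. There one first shows, by quantifier
elimination, that sets defined with leading term parameters of arbitrary
radius can be prepared. One then prepares families, studies the images of
balls, and proves the valuative Jacobian property
\cite[Lemma 2.8.5]{CHR}; see \cite[Section 2.3]{Ve} for the resulting
statement on decompositions. Mixed characteristic is a further step,
carried out in \cite{CHRV}. Here the only auxiliary sorts are the
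$\RV_n$, and Lemmas \ref{iter} and \ref{key} take the place of that
development.

Hensel minimality yields more than Theorem \ref{main}, since it computes
the radii of the image balls and covers analytic expansions. Our argument
only compares distances, which is all that the theorem requires. It uses
in an essential way that the graph of a definable function lies on an
algebraic curve.

\end{document}
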